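\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Unif}{\operatorname{Unif}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Lower Bounds for Parallel Diffusion Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kou and Wang showed that sampling a smooth, near-isotropic Gaussian mixture in $\R^d$ from mean-square accurate scores can take $\Omega((d/\log d)^{1/3})$ adaptive rounds, even with polynomially many queries per round. We give a short, self-contained proof of this theorem, with exactly isotropic targets.

Each coordinate block of our target is a smoothed coset of a public binary linear code, and only the coset is hidden. One hashing estimate shows both that the block is isotropic and that its score is almost independent of the coset above a noise threshold. The oracle then needs to run just one test per query, on a block determined by the noise level. The same oracle design gives a short proof of Kou and Wang's $\Omega(d)$ bound for anisotropic boxes.
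\end{abstract}

\section{Introduction}

A diffusion sampler calls a learned score function many times, and it usually waits for one answer before it forms the next query. Parallel samplers issue the queries in batches \cite{Shi23}. When the true and learned scores are sufficiently regular, polylogarithmically many batches suffice \cite{GCC25}. The training objective, however, controls only the mean-square error of the score. This leads to the following question.

\begin{center}
\emph{If mean-square accuracy is all we know about the score, how many batches does sampling take?}
\end{center}

Kou and Wang \cite{KW26} proved that the answer is polynomial in the dimension, even for smooth and well-conditioned targets. Their proof analyzes random codebooks through relative entropy and Fisher information, and it imports estimates from Xun and Price \cite{XP26}. We give a more elementary proof. Beyond basic probability, it uses only Gaussian concentration and Tweedie's formula.

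\paragraph{Oracle model.}
We work in the model of \cite{KW26}. For a target $\pi$ on $\R^d$, put $\pi^{(\sigma)}=\pi*\N(0,\sigma^2I_d)$ and $s_{\pi,\sigma}=\nabla\log\pi^{(\sigma)}$. An oracle is a fixed function $(x,\sigma)\mapsto\widehat s_\sigma(x)$. It is \emph{legal} at accuracy $\eps$ if
\begin{equation}\label{eq:legal}
 \E_{X\sim\pi^{(\sigma)}}\|\widehat s_\sigma(X)-s_{\pi,\sigma}(X)\|^2\le\frac{\eps^2}{\sigma^2}
 \qquad\text{for all }\sigma>0.
\end{equation}
In each round the sampler may ask up to $P$ queries, at any points and noise levels.

\subsection{Main results}

In the next two statements, $P$ and $1/\eps$ are arbitrary fixed polynomials in $d$, and the goal is total variation error below $0.9$.

\begin{theorem}[Isotropic targets; consequence of Theorem~\ref{thm:main}]\label{thm:intro-main}
Fix $\gamma>0$. There is a family of equal-weight Gaussian mixtures on $\R^d$, with centers in $\{\pm1\}^d$ and component covariance $\gamma^2I_d$, for which sampling with a legal oracle takes $\Omega((d/\log d)^{1/3})$ rounds. Every member has mean $0$ and covariance $(1+\gamma^2)I_d$.
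\end{theorem}

This is the main theorem of \cite{KW26} (Theorems 1.1 and 3.1 there), with the same round bound. Their targets are isotropic up to an error $d^{-10}$, while ours are exactly isotropic. Our argument also covers their second lower bound.

\begin{theorem}[Anisotropic boxes; consequence of Theorem~\ref{thm:box}]\label{thm:intro-box}
There is a family of full-dimensional axis-aligned boxes in the unit ball of $\R^d$ for which uniform sampling with a legal oracle takes at least $d$ rounds.
\end{theorem}

\paragraph{Proof overview.}
As in \cite{KW26}, we split the coordinates into $B$ independent blocks of size $m$, whose hidden structure becomes visible at different noise levels. We change both the blocks and the oracle.

In a block we impose $k$ public parity checks on $y\in\{\pm1\}^m$ and hide their values. A noisy observation of a uniform $y$ leaves some number of bits of uncertainty about $y$, and this number grows with the noise. If it is well above $k$, hashing makes the parities nearly uniform given the observation, \emph{even if two coordinates of $y$ are also revealed}. It follows that the parities hardly affect the score, and that the block is exactly isotropic. If the uncertainty is well below $k$, the observation narrows $y$ down to a list much shorter than $2^k$. A true sample has a list entry with the right parities, and a blind guess rarely does.

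We choose the numbers of checks so that each noise level has an index $j$ with two properties: the blocks after $j$ do not affect the score appreciably, and block $j-1$ can be tested. The oracle tests block $j-1$. If the test passes, it answers using only the first $j$ blocks, and otherwise it gives a default answer. So the sampler learns about one new block per round.

These changes remove several steps of the original proof. The hashing estimate replaces the relative entropy bound for codebooks sampled without replacement, the comparison of relative entropy with Fisher information, and the entropy comparison between nearby noise levels. It also replaces the concentration bound for codebook moments and the conditioning on near-isotropy. Because it holds for every hidden value at once, the oracle needs no fallback for atypical codebooks. Finally, one test replaces the product of gates over all earlier blocks.

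\subsection{Related work}

\paragraph{Query and round lower bounds.}
From \cite{KW26} we take the theorems, the staggered independent blocks, the idea of withholding later blocks when an earlier test fails, the round-by-round simulation, and the geometry of the boxes. Exposing one block per round goes back to Karp, Upfal and Wigderson \cite{KUW88}. Anari, Gao and Rubinstein \cite{AGR24} placed different numbers of affine constraints on different blocks to prove a lower bound for counting oracles. Our targets are a smoothed version of theirs, with a public partition and public codes. Gates that involve only the preceding block also occur in chain constructions for other oracles, such as Dogariu's for log-concave sampling \cite{Dog26}.

The narrow window between the testable and invisible regimes, the likelihood test, and the use of concentration of the log-likelihood come from Xun and Price \cite{XP26}; see also Chen and Wang \cite{CW26}. The current version of \cite{XP26} treats the invisible regime for i.i.d.\ codebooks by truncating likelihood weights, and we use a similar truncation.

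\paragraph{Hashing and code smoothing.}
Our hashing estimate is the leftover hash lemma \cite{ILL89,BBCM95}, in the truncated form familiar from privacy amplification \cite{RW05}. We include its proof. That noise makes a linear code of high enough rate look uniform is also well known \cite{DDRT22,PB23}. Our contribution is to obtain score accuracy and isotropy together from this estimate, and to combine it with a single-test oracle.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:iso} contains the whole proof of the main theorem, and Section~\ref{sec:box} treats boxes. Appendix~\ref{app:lip} shows that the oracle can be made Lipschitz, as it is in \cite{KW26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\log$ for the natural logarithm, and $\|\cdot\|$ for the Euclidean norm. The letter $Z$ denotes a standard Gaussian vector independent of everything else. The function $\tanh$ acts coordinatewise.

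\subsection{Parallel algorithms and sampling accuracy}

A sampler has a random seed $\omega$, independent of the instance. Each batch of at most $P$ queries is a measurable function of $\omega$ and the answers from earlier rounds, and so is the output. Computation is free. Our instances $(\pi^\theta,\widehat s^{\,\theta})$ are indexed by a uniformly random element $\theta$ of a finite set. The sampler knows the family but not $\theta$. We write $Q^\theta$ for its output law on instance $\theta$.

A \emph{$\delta$-test} for a random label $b$ is a family of measurable sets $T^b$ such that
\[
 \Pr_b[x\in T^b]\le\delta\qquad\text{for every fixed point }x.
\]

\subsection{Gaussian identities}

Let $Y$ be bounded and let $X=Y+\tau Z$. The \emph{denoiser} of $Y$ at noise $\tau$ is $D(x)=\E[Y\mid X=x]$. Differentiating the density $p$ of $X$ gives Tweedie's formula \cite{Efr11},
\begin{equation}\label{eq:tweedie}
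 \nabla\log p(x)=\frac{D(x)-x}{\tau^2}.
\end{equation}
If $Y$ has independent blocks, then $D$ acts on each block separately. If $Y$ is uniform on $\{\pm1\}^m$, then $D(x)=\tanh(x/\tau^2)$ and the posterior of $Y$ is
\[
 w_\tau(y\mid x)=\prod_{i=1}^m\frac1{1+e^{-2x_iy_i/\tau^2}}.
\]
Let
\[
 h(\tau)=\E\log_2\bigl(1+e^{-2/\tau^2-2Z_1/\tau}\bigr).
\]
This is the conditional entropy, in bits, of a uniform sign given its observation at noise $\tau$. It is nondecreasing by data processing, and it is less than $1$ because the observation depends on the sign. By dominated convergence it is continuous and tends to $1$ as $\tau\to\infty$.

Gaussian concentration \cite[Theorem 5.6]{BLM13} states that $\Pr[f(Z)-\E f(Z)>t]\le e^{-t^2/(2K^2)}$ for every $K$-Lipschitz $f$ and $t>0$. For fixed $y\in\{\pm1\}^m$, the quantity
\[
 -\log_2w_\tau(y\mid y+\tau Z)=\sum_{i=1}^m\log_2\bigl(1+e^{-2/\tau^2-2y_iZ_i/\tau}\bigr)
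\]
has mean $mh(\tau)$ and is a $(3\sqrt m/\tau)$-Lipschitz function of $Z$. Hence, for either sign,
\begin{equation}\label{eq:conc}
 \Pr\bigl[\pm\bigl(-\log_2w_\tau(y\mid y+\tau Z)-mh(\tau)\bigr)>t\bigr]\le e^{-\tau^2t^2/(18m)}.
\end{equation}

\section{Parallel lower bounds for isotropic targets}\label{sec:iso}

\begin{theorem}[Parallel lower bound for isotropic targets]\label{thm:main}
For every $\gamma>0$ there is $c>0$ with the following property. Let $d\ge2$, $P\ge1$ and $\eps,\rho\in(0,1]$, and let $B$ be a positive integer with
\[
 B\le c\left(\frac{d}{\log(dP/(\eps\rho))}\right)^{1/3}.
\]
There is a finite family of targets $\pi^\theta=\Unif(S^\theta)*\N(0,\gamma^2I_d)$ with $S^\theta\subseteq\{\pm1\}^d$, each with mean $0$, covariance $(1+\gamma^2)I_d$ and a legal oracle $\widehat s^{\,\theta}$, such that every sampler using fewer than $B$ rounds satisfies
\[
 \Pr_\theta\bigl[\TV(Q^\theta,\pi^\theta)\ge1-\rho\bigr]\ge1-\rho.
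\]
\end{theorem}

Taking $\rho=1/10$ and polynomial $P$ and $1/\eps$ gives Theorem 3.1 of \cite{KW26}. We first build the targets and the oracle from a lemma about one block. Section~\ref{sec:rounds} deduces the theorem, Section~\ref{sec:code} proves the lemma, and Section~\ref{sec:exponent} checks that $B$ blocks fit.

\paragraph{Construction.}
Set
\[
 m=\lfloor d/B\rfloor,\qquad
 \delta=\frac{\min\{1,\gamma^2\}\,\eps^2\rho^2}{5Pd^3},\qquad
 L=\log\frac1\delta,\qquad
 \Delta=\frac{5\sqrt{mL}}{\gamma}+3L.
\]
Then $\Delta\ge1$ and $2^{-\Delta/2}\le\delta$. Also, the bound in \eqref{eq:conc} is at most $\delta$ when $t=\Delta$ and $\tau\ge\gamma$. Section~\ref{sec:exponent} shows that, for small enough $c$,
\begin{equation}\label{eq:fit}
 5B\Delta<m\,(1-h(\gamma)).
\end{equation}
In particular $m\ge2$. By \eqref{eq:fit} and the properties of $h$, there are noise levels $\tau_1>\dots>\tau_{B+1}=\gamma$ with $mh(\tau_j)=mh(\tau_{j+1})+5\Delta$ for all $j\in[B]$.

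\begin{lemma}[A block with a sharp threshold]\label{lem:code}
Let $\gamma\le\tau_-<\tau_+$ satisfy $mh(\tau_+)=mh(\tau_-)+5\Delta$. There is a partition of $\{\pm1\}^m$ into nonempty sets $S^b$, indexed by a uniform label $b$, with the following properties. Write $Y\sim\Unif(S^b)$ and $X=Y+\tau Z$, and let $D^b_\tau$ be the denoiser of $Y$.
\begin{enumerate}
\item[(a)] (Isotropy) For every $b$, $\E Y=0$ and $\E YY^\top=I_m$.
\item[(b)] (High noise) If $\tau\ge\tau_+$, then $\E\|D^b_\tau(X)-\tanh(X/\tau^2)\|^2\le16m^3\delta$ for every $b$.
\item[(c)] (Low noise) If $\gamma\le\tau\le\tau_-$, there is a $\delta$-test $T^b_\tau$ with $\Pr[X\in T^b_\tau]\ge1-\delta$ for every $b$.
\end{enumerate}
\end{lemma}

For block $j\in[B]$, apply the lemma with $(\tau_-,\tau_+)=(\tau_{j+1},\tau_j)$, and call the resulting objects $S_j^b$, $D^b_{j,\tau}$ and $T^b_{j,\tau}$. Draw independent uniform labels $\theta_1,\dots,\theta_B$, one for each block, and put
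\[
 S^\theta=S_1^{\theta_1}\times\dots\times S_B^{\theta_B}\times\{\pm1\}^{d-Bm}.
\]
By (a) and the independence of the blocks, $\pi^\theta$ has mean $0$ and covariance $(1+\gamma^2)I_d$. We write $x_j\in\R^m$ for block $j$ of $x\in\R^d$.

\paragraph{The gated oracle.}
A query $(x,\sigma)$ has total noise $\tau=\sqrt{\gamma^2+\sigma^2}$. Its \emph{level} is the least $j\in[B]$ with $\tau\ge\tau_{j+1}$. At level $j$, part (b) applies to every block after $j$. If $j\ge2$, then $\tau<\tau_j$, so part (c) applies to block $j-1$.

Let $D$ be the denoiser of $\Unif(S^\theta)$ at noise $\tau$. Let $\widetilde D(x)$ agree with $D(x)$ on the first $j$ blocks and with $\tanh(x/\tau^2)$ on all other coordinates. Define
\begin{equation}\label{eq:oracle}
 \widehat s^{\,\theta}_\sigma(x)=\frac{\widehat D(x)-x}{\tau^2},
 \qquad
 \widehat D(x)=
 \begin{cases}
  \widetilde D(x)&\text{if }j=1\text{ or }x_{j-1}\in T^{\theta_{j-1}}_{j-1,\tau},\\
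  0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}[Accuracy]\label{lem:accuracy}
For every $\theta$, the oracle \eqref{eq:oracle} is legal.
\end{lemma}

\begin{proof}
Let $X\sim(\pi^\theta)^{(\sigma)}$. The maps $\widetilde D$ and $D$ differ only on blocks $j+1,\dots,B$, so (b) gives $\E\|\widetilde D(X)-D(X)\|^2\le16Bm^3\delta$. By (c), the second case of \eqref{eq:oracle} has probability at most $\delta$, and there the squared error is $\|D(X)\|^2\le d$. Thus
\[
 \E\|\widehat D(X)-D(X)\|^2\le16Bm^3\delta+d\delta\le17d^3\delta\le4\gamma^2\eps^2.
\]
By \eqref{eq:tweedie}, the mean-square score error is this quantity divided by $\tau^4$. Since $\tau^4\ge4\gamma^2\sigma^2$, we obtain \eqref{eq:legal}.
\end{proof}

\subsection{One new label per round}\label{sec:rounds}

The next lemma is the simulation argument of \cite{KW26}, specialized to oracles that run one test. We will use it again for boxes.

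\begin{lemma}[One new label per round]\label{lem:rounds}
Let $\theta_1,\dots,\theta_B$ be independent labels, and let $2BP\delta\le\rho^2$. Suppose that each $\sigma>0$ has a level $j\in[B]$, not depending on $\theta$, and that:
\begin{enumerate}
\item[(i)] at level $j$, the answer $\widehat s^{\,\theta}_\sigma(x)$ depends on $\theta$ only through $\theta_1,\dots,\theta_j$;
\item[(ii)] at level $j\ge2$, the answer is a default vector, determined by $(x,\sigma)$ alone, unless $x$ passes a $\delta$-test for $\theta_{j-1}$ (the test may depend on $\sigma$);
\item[(iii)] there is a $\delta$-test $T^{\theta_B}$ for $\theta_B$ with $\pi^\theta(T^{\theta_B})\ge1-\delta$ for every $\theta$.
\end{enumerate}
Then every sampler using $R<B$ rounds satisfies $\Pr_\theta[\TV(Q^\theta,\pi^\theta)\ge1-\rho]\ge1-\rho$.
\end{lemma}

\begin{proof}
Run a copy of the sampler with the same seed $\omega$. In round $r$, give the copy the oracle's answer to each query of level at most $r$, and the default answer to every other query. By (i) and induction, its transcript after round $r$ is a function of $(\omega,\theta_1,\dots,\theta_r)$.

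Condition on $(\omega,\theta_1,\dots,\theta_{r-1})$. This fixes the copy's queries in round $r$ and leaves the law of $\theta_r,\dots,\theta_B$ unchanged. A query of level $j>r$ is tested against $\theta_{j-1}$, which is one of these labels. By (ii), the default differs from the oracle's answer with probability at most $\delta$. So, except with probability $RP\delta$, the copy receives only true oracle answers, and then its run coincides with the real run.

The copy's output is independent of $\theta_B$, so it lies in $T^{\theta_B}$ with probability at most $\delta$. Hence $\E_\theta Q^\theta(T^{\theta_B})\le(RP+1)\delta$. Together with (iii), this gives
\[
 \E_\theta\bigl[1-\TV(Q^\theta,\pi^\theta)\bigr]\le(RP+2)\delta\le2BP\delta\le\rho^2.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The targets are isotropic, and the oracles are legal by Lemma~\ref{lem:accuracy}. Conditions (i) and (ii) hold by \eqref{eq:oracle}, with default $-x/\tau^2$. For (iii), use the test $x_B\in T^{\theta_B}_{B,\gamma}$, which Lemma~\ref{lem:code}(c) provides because $\tau_{B+1}=\gamma$. Finally, $2BP\delta\le\rho^2$ by the choice of $\delta$. Lemma~\ref{lem:rounds} now applies.
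\end{proof}

\subsection{Parity checks give a sharp threshold}\label{sec:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $k=\lceil mh(\tau_-)+2\Delta\rceil$, so that
\begin{equation}\label{eq:k}
 mh(\tau_-)+2\Delta\le k\le mh(\tau_+)-2\Delta.
\end{equation}
For sets $J_1,\dots,J_k\subseteq[m]$, define $A(y)=\bigl(\prod_{i\in J_l}y_i\bigr)_{l\in[k]}$. This is a homomorphism from $\{\pm1\}^m$ to $\{\pm1\}^k$ under coordinatewise multiplication. Put $S^b=A^{-1}(b)$ for $b\in\{\pm1\}^k$.

In this proof $Y$ is uniform on the whole cube and $X=Y+\tau Z$. Conditioning on $A(Y)=b$ gives the variables in the statement. Let $U$ be an independent uniform element of $\{\pm1\}^k$. We will choose $A$ so that
\begin{equation}\label{eq:hash}
 \TV\bigl((A(Y),Y_i,Y_{i'},X),\ (U,Y_i,Y_{i'},X)\bigr)\le2m^2\delta
 \qquad\text{for all }i\ne i'\text{ and }\tau\ge\tau_+.
\end{equation}

\emph{Choice of $A$.}
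Adding noise to $X$ cannot increase total variation, so it suffices to treat $\tau=\tau_+$. Draw $J_1,\dots,J_k$ independently and uniformly. Then $\Pr_A[A(y)=A(y')]=2^{-k}$ for $y\ne y'$. For $f\colon\{\pm1\}^m\to[0,\infty)$, write $f(S)=\sum_{y\in S}f(y)$ and
\[
 \disc_A(f)=\sum_b\bigl|f(S^b)-2^{-k}\|f\|_1\bigr|.
\]
This quantity is subadditive in $f$ and is at most $2\|f\|_1$. Moreover,
\[
 \E_A\sum_b\bigl(f(S^b)-2^{-k}\|f\|_1\bigr)^2
 =\sum_{y,y'}f(y)f(y')\bigl(\Pr_A[A(y)=A(y')]-2^{-k}\bigr)
 \le\sum_yf(y)^2.
\]
By Cauchy--Schwarz, $\E_A\disc_A(f)\le(2^k\sum_yf(y)^2)^{1/2}$.

The distance in \eqref{eq:hash} equals $\frac12\E_X\sum_{a\in\{\pm1\}^2}\disc_A(f_{X,a})$, where
\[
 f_{x,a}(y)=w_\tau(y\mid x)\,\mathbf 1\{(y_i,y_{i'})=a\}.
\]
Split each $f_{x,a}$ into a light part, on the points with $w_\tau(y\mid x)\le2^{-k-\Delta}$, and a heavy part on the other points. Each of the four light parts has $\sum_yf(y)^2\le2^{-k-\Delta}$, so its expected discrepancy is at most $2^{-\Delta/2}\le\delta$. The total mass of the heavy parts, averaged over $X$, is
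\[
 \Pr\bigl[-\log_2w_\tau(Y\mid X)<k+\Delta\bigr]\le\delta,
\]
by \eqref{eq:k} and \eqref{eq:conc}. So the distance has expectation at most $\frac12(4\delta+2\delta)=3\delta$ over $A$. Summing over the $\binom m2$ pairs shows that some $A$ satisfies \eqref{eq:hash}. Fix this $A$.

\emph{Proof of (a).}
The vector $(A(Y),Y_i,Y_{i'})$ is uniform on a subgroup of $\{\pm1\}^{k+2}$. By \eqref{eq:hash}, it is within distance $2m^2\delta<1/2$ of the uniform law on the whole group. The uniform law on a proper subgroup is at distance at least $1/2$, so the subgroup is the whole group. Therefore every $S^b$ is nonempty, and the coordinates of a uniform point of $S^b$ are pairwise independent uniform signs.

\emph{Proof of (b).}
Fix $i$. Put $t(x)=\tanh(x_i/\tau^2)$ and $g(b,x)=D^b_\tau(x)_i-t(x)$. Then
\[
 \E[Y_i-t(X)\mid A(Y),X]=g(A(Y),X),
 \qquad
 \E[Y_i-t(X)\mid U,X]=0.
\]
The function $(b,y_i,x)\mapsto g(b,x)(y_i-t(x))$ takes values in $[-4,4]$. Its means under the two laws in \eqref{eq:hash} are thus $\E\,g(A(Y),X)^2$ and $0$. Hence $\E\,g(A(Y),X)^2\le8\cdot2m^2\delta$. Summing over $i$ gives (b) on average over $b$.

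The error in (b) is the same for every $b$. Indeed, multiplication by a fixed point of $S^b$ maps $\ker A$ onto $S^b$. It preserves the law of $Z$, carries one denoiser to the other, and commutes with the odd function $\tanh$.

\emph{Proof of (c).}
Let
\[
 T^b_\tau=\bigl\{x:\ w_\tau(y\mid x)\ge2^{\Delta-k}\text{ for some }y\in S^b\bigr\}.
\]
For fixed $x$, at most $2^{k-\Delta}$ points $y$ have this much posterior weight, and each belongs to one set $S^b$. So $x\in T^b_\tau$ for at most a fraction $2^{-\Delta}\le\delta$ of the labels. On the other hand, $mh(\tau)+\Delta\le k-\Delta$ for $\tau\le\tau_-$. By \eqref{eq:conc}, every $y\in S^b$ satisfies $w_\tau(y\mid y+\tau Z)\ge2^{\Delta-k}$ with probability at least $1-\delta$, and then $y+\tau Z\in T^b_\tau$.
\end{proof}

\subsection{Where the exponent $1/3$ comes from}\label{sec:exponent}

It remains to verify \eqref{eq:fit}. Since $L=O_\gamma(\log(dP/(\eps\rho)))$, choosing $c$ small makes $B^3L/d$ smaller than any prescribed constant. In particular $B\le d$, so $m\ge d/(2B)$ and
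\[
 \frac{5B\Delta}{m}\le\frac{25}{\gamma}\sqrt{\frac{2B^3L}{d}}+\frac{30B^2L}{d}<1-h(\gamma).
\]
In words, the thresholds are about $\sqrt{mL}$ bits apart, and all $B$ of them must fit in a range of order $m\approx d/B$ bits.

\section{Linear lower bounds for anisotropic boxes}\label{sec:box}

For boxes, geometric separation of scales takes the place of Lemma~\ref{lem:code}. The targets below are those of \cite{KW26} up to the choice of parameters, and the oracle again runs one test.

\begin{theorem}[Linear lower bound for boxes]\label{thm:box}
Let $d,P\ge1$ and $\eps,\rho\in(0,1]$. There is a finite family of full-dimensional axis-aligned boxes $K^\theta$ in the unit ball, with a legal oracle for each $\pi^\theta=\Unif(K^\theta)$, such that every sampler using fewer than $d$ rounds satisfies
\[
 \Pr_\theta\bigl[\TV(Q^\theta,\pi^\theta)\ge1-\rho\bigr]\ge1-\rho.
\]
\end{theorem}

\begin{proof}
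Put $M=\lceil2dP/\rho^2\rceil$, $q=(10Md/\eps)^2$ and $a_j=q^{-j}$. Draw $\theta_1,\dots,\theta_d$ independently and uniformly from $\{0,\dots,M-1\}$, and let
\[
 K^\theta=\prod_{j=1}^d\bigl[3\theta_ja_j,\ (3\theta_j+1)a_j\bigr],
 \qquad
 T_j^{\theta_j}=\bigl\{x:\ (3\theta_j-1)a_j\le x_j<(3\theta_j+2)a_j\bigr\}.
\]
For each $j$ the $M$ sets $T_j^b$ are disjoint, so they form a $(1/M)$-test. Every $y\in K^\theta$ satisfies
\begin{equation}\label{eq:tail}
 \sum_{i\ge j}y_i^2\le\sum_{i\ge j}(3Ma_i)^2\le12M^2a_j^2\qquad(j\in[d]).
\end{equation}
The case $j=1$ shows that $K^\theta$ lies in the unit ball.

Let $t_j=5Ma_j/\eps$ for $j\in[d]$, and let $t_{d+1}=0$. The level of $\sigma$ is the least $j\in[d]$ with $\sigma\ge t_{j+1}$. Let $D$ be the denoiser of $\pi^\theta$ at noise $\sigma$, which takes values in $K^\theta$. If $j=1$ or $x\in T_{j-1}^{\theta_{j-1}}$, let $\widehat D(x)$ be $D(x)$ with the coordinates after $j$ set to zero. Otherwise let $\widehat D(x)=0$. The oracle returns $(\widehat D(x)-x)/\sigma^2$.

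By \eqref{eq:tweedie}, the oracle is legal if $\E\|\widehat D(X)-D(X)\|^2\le\eps^2\sigma^2$ for $X\sim(\pi^\theta)^{(\sigma)}$. By \eqref{eq:tail}, the dropped coordinates contribute at most $\eps^2t_{j+1}^2/2\le\eps^2\sigma^2/2$. A failed test costs at most $\|D(X)\|^2\le1$. It requires $j\ge2$ and $|Z_{j-1}|\ge u$, where $u=a_{j-1}/\sigma>a_{j-1}/t_j=2d\sqrt q$. Using $e^{-v}\le1/v$ and $e^q\ge q^2$, we bound its probability by
\[
 2e^{-u^2/2}\le\frac{8}{u^2}\,e^{-d^2q}\le\frac{8\sigma^2}{a_{j-1}^2}\,q^{-2d}\le\frac{8\sigma^2}{q^2}\le\frac{\eps^2\sigma^2}{2}.
\]
So the oracle is legal. Now apply Lemma~\ref{lem:rounds} with $B=d$, $\delta=1/M$, default $-x/\sigma^2$, and the final test $T_d^{\theta_d}\supseteq K^\theta$.
\end{proof}

\section{Conclusion and future directions}

Both lower bounds of \cite{KW26} follow from one oracle design: test one block, then reveal at most the next. For isotropic mixtures, parity checks supply the blocks. We have not improved the exponent $1/3$, and we have not revisited the upper bounds in \cite{KW26}. Two questions raised there are also natural for coset targets.
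\begin{enumerate}
\item \textbf{A larger exponent.} The $\sqrt m$ fluctuations in \eqref{eq:conc} limit our construction to about $d^{1/3}$ blocks. Can codes on overlapping blocks do better?
\item \textbf{Stronger oracles.} Our oracle is inaccurate wherever its test fails. Does a polynomial bound survive when the score is accurate at every point?
\end{enumerate}

\appendix
\section{A Lipschitz version of the oracle}\label{app:lip}

The model does not require the oracle to be continuous, but \cite{KW26} observe that their oracle for mixtures is $O_\gamma(d)$-Lipschitz in $x$. Softening the test as they do gives the same property here.

At level $j\ge2$, let $k$ be the number of checks in block $j-1$. Replace $\widehat D$ in \eqref{eq:oracle} by $\chi\widetilde D$, where $\chi(x)$ is
\[
 1+k-\Delta+\max_{y\in S_{j-1}^{\theta_{j-1}}}\log_2w_\tau(y\mid x_{j-1})
\]
clipped to $[0,1]$. Then $\chi=1$ whenever the original test passes. For fixed $x$, the counting argument in the proof of Lemma~\ref{lem:code}(c) shows that $\chi(x)>0$ for at most a fraction $2^{1-\Delta}\le\delta$ of the labels. So Lemma~\ref{lem:rounds} still applies. Where $\chi<1$, the squared denoiser error is at most $4d$. The bound in Lemma~\ref{lem:accuracy} becomes $20d^3\delta\le4\gamma^2\eps^2$, and the oracle remains legal.

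The function $\chi$ is $(3\sqrt m/\tau^2)$-Lipschitz, and $\|\widetilde D\|\le\sqrt d$. The Jacobian of $\widetilde D$ is block diagonal. Each block is $\tau^{-2}$ times a posterior covariance matrix of trace at most $m$. Hence $\chi\widetilde D$ is $(4\sqrt{dm}/\tau^2)$-Lipschitz, and so is $\widetilde D$ at level $1$. At every noise level, the oracle therefore has Lipschitz constant at most $\gamma^{-2}+4\gamma^{-4}\sqrt{dm}=O_\gamma(d)$.

\end{document}
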